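\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Spec}{Sp^{\Sigma}}
\newcommand{\Lm}{L^{\mathrm{mon}}}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\hh}{HH}

\title{Extension DGAs and pointed simplicial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bay{\i}nd{\i}r's theorem that a connective formal $R$-DGA whose homology is a graded monoid algebra is of the form $HR\wedge E$ for a ring spectrum $E$, so that its topological Hochschild homology splits. We show that such a DGA is quasi-isomorphic to the chain algebra of a pointed simplicial monoid, and we take $E$ to be the suspension spectrum of this monoid. Apart from Shipley's equivalence, which is needed to state the result, the proof rests on the Eilenberg--Zilber theorem alone.
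\end{abstract}

\maketitle

{\footnotesize
\noindent\textit{\textbf{Keywords:}} Differential graded algebras, Simplicial monoids, Topological Hochschild homology

\noindent\textit{\textbf{MSC:}} 55P43; 55U10; 18G35\par}

\section{Introduction}

In \cite{Shipley}, Shipley connects differential graded $R$-algebras ($R$-DGAs) with $HR$-algebras by three Quillen equivalences, for every commutative ring $R$. We write $\Hb X$ for the $HR$-algebra that they assign to an $R$-DGA $X$. In \cite{Bayindir}, Bay{\i}nd{\i}r asks when $\Hb X$ is already defined over the sphere spectrum $\sph$.

\begin{definition}[{\cite[Definition 1.1]{Bayindir}}]
We call an $R$-DGA $X$ \textit{$R$-extension} if there are a cofibrant $\sph$-algebra $E$ and a zig-zag of weak equivalences of $HR$-algebras between $\Hb X$ and $HR\wedge E$.
\end{definition}

The purpose of this note is to give a simpler proof of the following theorem. Here, $X$ is \textit{formal} if it is quasi-isomorphic as an $R$-DGA to $H_*X$ with the zero differential.

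\begin{theorem}[{\cite[Theorem 1.3]{Bayindir}}]\label{thm main}
Let $X$ be a formal $R$-DGA with $H_nX=0$ for $n<0$. Suppose that the $R$-module $H_*X$ has a homogeneous basis $B$ such that $1\in B$ and $ab\in B\cup\{0\}$ for all $a,b\in B$. Then $X$ is $R$-extension, and there is an equivalence of spectra
\[\thh(X)\simeq \thh(HR)\wedge_{HR}\hh^R(X).\]
\end{theorem}

For discrete rings, the splitting is due to Hesselholt and Madsen \cite[Theorem 7.1]{HM}, who work with the pointed monoid $B\cup\{0\}$. The proof of the general case in \cite[Section 5]{Bayindir} starts from a construction attributed there to Don Stanley, which turns $B$ into a monoid $\bigvee_{b\in B}(\Sigma\mathbb{I})^{\wedge |b|}$ in a pointed monoidal model category with unit $\mathbb{I}$. This monoid is built in each of the four categories of Shipley's zig-zag, and six lemmas compare the results. The hardest step concerns the middle Quillen equivalence, whose left adjoint is monoidal only up to weak equivalence.

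We use Stanley's construction once, and before stabilizing. With the simplicial circle in place of $\Sigma\mathbb{I}$, it gives a pointed simplicial monoid $J$. The theorem then follows from two observations.
\begin{enumerate}
\item The fundamental cycles of the spheres in $J$ span a copy of the algebra $H_*X$ inside the reduced chain algebra of $J$ (Lemma \ref{lem chains}).
\item The reduced chain algebra of any pointed simplicial monoid $J$ corresponds to $HR\wedge\Si J$ (Proposition \ref{prop compare}).
\end{enumerate}
The gain is that every comparison map of spectra now has a suspension spectrum as its source, up to extension of scalars. It is therefore determined in level zero, where it is visibly multiplicative. No suspensions have to be chosen and compared, and we never compute the middle left adjoint or use its comonoidal structure.

\begin{remark}
Statement (2) is folklore. For instance, Bay{\i}nd{\i}r and Land treat the group ring $R[\Omega\mathbb{CP}^n]$ both as a DGA and as a ring spectrum \cite[Section 2.1]{BL}, and Schwede compares simplicial algebras with $HR$-algebras using $\Gamma$-spaces \cite{Schwede}. We prove (2) directly for Shipley's functor. For $H_*X=R[x_2]$, one can also model $X$ by the chains on $\Omega S^3$, as Bay{\i}nd{\i}r and Moulinos do in \cite{BM}. Our $J$ is then the associated graded of the James model of $\Omega S^3$.
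\end{remark}

\begin{remark}
Another route to spherical lifts is to shear graded ring spectra; see \cite{Lurie}, \cite[Proposition 3.10]{DHLSW} and \cite[Section 3]{ABM} for shearing by even degrees. To obtain Theorem \ref{thm main} in that way, one needs a coherently monoidal shearing functor that allows odd degrees, its compatibility with base change, and an identification of the sheared $HR$-algebra with the strict formal DGA. The proof below needs none of these.
\end{remark}

\textbf{Organization} Section \ref{sec recall} recalls the shuffle map and Shipley's functors. Section \ref{sec proof} contains the whole proof of Theorem \ref{thm main}. No result of \cite{Bayindir} is used.

\textbf{Terminology} Spectra are symmetric spectra in simplicial sets with the stable model structure of \cite{HSS}. Modules and monoids carry the model structures of \cite[Theorem 4.1]{SS00}, and $c$ denotes cofibrant replacement of monoids. We assume $R\neq 0$, as there is nothing to prove otherwise. Tensor products are over $R$, and $R[n]=R[1]^{\otimes n}$ is the complex with a single copy of $R$ in degree $n$. We put $S^1=\Delta[1]/\partial\Delta[1]$ and $S^n=(S^1)^{\wedge n}$. A \textit{pointed simplicial monoid} is a monoid in pointed simplicial sets under the smash product. Numbered references to \cite{Bayindir} follow the arXiv version.

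\section{The shuffle map and Shipley's functors}\label{sec recall}

For a pointed simplicial set $P$, let $\Rt P$ be the free simplicial $R$-module on $P$ modulo the base point, so that $\Rt P\otimes\Rt P'=\Rt(P\wedge P')$. Let $N$ denote normalized chains. Note that $N\Rt S^1=R[1]$. The Eilenberg--Zilber theorem states that the shuffle map
\[\nabla\colon NV\otimes NV'\to N(V\otimes V')\]
is a chain homotopy equivalence for all simplicial $R$-modules $V$ and $V'$. This map is natural, associative, unital and symmetric; see \cite[\S 29]{May} and \cite[Section 2]{SS03}. In particular, if $J$ is a pointed simplicial monoid, then $\Rt J$ is a simplicial $R$-algebra and $N\Rt J$ is an $R$-DGA.

We use symmetric spectra in pointed simplicial sets, in simplicial $R$-modules and in non-negatively graded complexes, formed with respect to $K=S^1$, $\Rt S^1$ and $R[1]$ respectively \cite[Section 7]{Hovey}. In each case, level equivalences are weak equivalences. The suspension spectrum functor, given by $(\Si A)_n=K^{\otimes n}\otimes A$, is strong monoidal and left adjoint to $T\mapsto T_0$. Hence, for monoids $A$ and $T$, a monoid map $f\colon A\to T_0$ extends uniquely to a monoid map $\Si A\to T$. In level $n$, the extension is
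\begin{equation}\label{eq extend}
K^{\otimes n}\otimes A\xrightarrow{1\otimes f}K^{\otimes n}\otimes T_0\longrightarrow T_n,
\end{equation}
where the second map is the iterated structure map of $T$.

Shipley's zig-zag is the following, with left adjoints on top. We write $\rho$ for the functor that she calls $R$.
\[
\begin{tikzcd}[column sep=2.2em]
HR\text{-}\mathrm{Mod}\arrow[r,shift left,"Z"]
& \Spec(s\mathrm{Mod}_R)\arrow[l,shift left,"U"]\arrow[r,shift right,"\phi^*N"']
& \Spec(\mathrm{Ch}^+_R)\arrow[l,shift right,"L"']\arrow[r,shift left,"D"]
& \mathrm{Ch}_R\arrow[l,shift left,"\rho"]
\end{tikzcd}
\]
The right adjoints are defined as follows; see \cite[Section 2.2]{Shipley}, and \cite{Strickland} for explicit formulas for $\rho$.
\begin{itemize}
\item $U$ forgets the $R$-module structure in each level. For a monoid $T$, the monoid $(UT)_0$ is $T_0$ under multiplication.
\item $(\phi^*NT)_n=N(T_n)$. The structure maps are those of $T$, precomposed with $\nabla$. For a monoid $T$, the DGA $(\phi^*NT)_0$ is $N(T_0)$ with the shuffle product.
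\item $(\rho Y)_n$ is the connective cover $\tau_{\geq0}(R[n]\otimes Y)$. The structure maps come from $R[1]\otimes R[n]=R[n+1]$. For a DGA $Y$, the DGA $(\rho Y)_0$ is the subalgebra $\tau_{\geq 0}Y$.
\end{itemize}

By \cite[Proposition 2.10 and the proof of Theorem 1.1]{Shipley}, the three adjunctions are Quillen equivalences, and their right adjoints are lax monoidal and preserve all weak equivalences. These right adjoints also induce right Quillen equivalences on monoids. Let $\Lm$ denote the left adjoint of $\phi^*N$ on monoids. By definition,
\[\Hb Y=U\Lm c\rho Y.\]
This functor takes quasi-isomorphisms to weak equivalences.

Finally, we record a standard fact. Let $(F,G)$ be a Quillen equivalence in which $G$ preserves all weak equivalences, and let $C$ be cofibrant. Then for every $T$,
\begin{equation}\label{eq adjoint}
FC\to T\text{ is a weak equivalence}\iff\text{its adjoint }C\to GT\text{ is one.}
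\end{equation}
For fibrant $T$, this is the definition of a Quillen equivalence. The general case follows by composing with a fibrant replacement of $T$.

\section{Formal DGAs as chain algebras}\label{sec proof}

Let $X$ and $B$ be as in Theorem \ref{thm main}, and let $A$ denote $H_*X$ with the zero differential.

\subsection{The pointed simplicial monoid of a basis}

\begin{construction}\label{constr J}
All elements of $B$ have non-negative degree, so we can form
\[J_B=\bigvee_{b\in B}S^{|b|}.\]
The unit $S^0\to J_B$ is the inclusion of the summand indexed by $1$. On the summand $S^{|a|}\wedge S^{|b|}=S^{|a|+|b|}$ of $J_B\wedge J_B$, the product is the inclusion of the summand indexed by $ab$ if $ab\neq0$, and is constant otherwise.

On the summand indexed by $(a,b,d)\in B^3$, both triple products are the inclusion of the summand indexed by $abd$ if $abd\neq0$, and both are constant otherwise. Thus $J_B$ is a pointed simplicial monoid.
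\end{construction}

\begin{lemma}\label{lem chains}
There is a quasi-isomorphism of $R$-DGAs $g\colon A\to N\Rt J_B$.
\end{lemma}

\begin{proof}
The iterated shuffle map
\[R[n]=(N\Rt S^1)^{\otimes n}\longrightarrow N\Rt S^n\]
is a quasi-isomorphism. Let $\iota_n$ be the image of the standard generator, with $\iota_0=1$. Since $\nabla$ is associative and unital, $\nabla(\iota_p\otimes\iota_q)=\iota_{p+q}$. The direct sum of these maps is a quasi-isomorphism
\[g\colon A=\bigoplus_{b\in B}R[|b|]\longrightarrow\bigoplus_{b\in B}N\Rt S^{|b|}=N\Rt J_B\]
that sends $b$ to $\iota_{|b|}$ in the summand indexed by $b$. It preserves the unit. If $ab\neq0$, then $g(a)g(b)$ is $\iota_{|a|+|b|}$ in the summand indexed by $ab$, which is $g(ab)$. If $ab=0$, then $g(a)g(b)=0$.
\end{proof}

\subsection{From chain algebras to $HR$-algebras}

\begin{proposition}\label{prop compare}
For every pointed simplicial monoid $J$, there are weak equivalences of $HR$-algebras
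\[\Hb(N\Rt J)\xrightarrow{\ \alpha\ }U\Si\Rt J\xleftarrow{\ \beta\ }HR\wedge\Si J.\]
\end{proposition}

\begin{proof}
Put $Y=N\Rt J$ and $T=\Si\Rt J$. The monoids $\rho Y$ and $\phi^*NT$ both have the DGA $Y$ in level zero. By \eqref{eq extend}, the identity of $Y$ extends to monoid maps
\[\rho Y\longleftarrow\Si Y\longrightarrow\phi^*NT.\]
The left map is an isomorphism, since $Y$ is non-negatively graded. In level $n$, the right map is the iterated shuffle map
\[(N\Rt S^1)^{\otimes n}\otimes N\Rt J\longrightarrow N\big((\Rt S^1)^{\otimes n}\otimes\Rt J\big),\]
which is a quasi-isomorphism. We obtain a weak equivalence of monoids $c\rho Y\to\phi^*NT$. Its adjoint $\Lm c\rho Y\to T$ is a weak equivalence by \eqref{eq adjoint}, and applying $U$ gives $\alpha$.

The inclusion $J\to\Rt J=(UT)_0$ is a monoid map. It extends to an $\sph$-algebra map $\Si J\to UT$, and hence to an $HR$-algebra map $\beta\colon HR\wedge\Si J\to UT$. For any $T'$ in $\Spec(s\mathrm{Mod}_R)$, maps $T\to T'$ and $HR$-module maps $HR\wedge\Si J\to UT'$ both correspond naturally to pointed maps $J\to T'_0$. Therefore $T\cong Z(HR\wedge\Si J)$, and $\beta$ is adjoint to this isomorphism. The $HR$-module $HR\wedge\Si J$ is cofibrant, so $\beta$ is a weak equivalence by \eqref{eq adjoint}.
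\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

\begin{proof}
Let $E=c\Si J_B$. A cofibrant $\sph$-algebra is cofibrant as a spectrum \cite[Theorem 4.1]{SS00}. Thus $E\to\Si J_B$ is a weak equivalence of cofibrant spectra, and the left Quillen functor $HR\wedge-$ preserves it. Formality, Lemma \ref{lem chains} and Proposition \ref{prop compare} now give weak equivalences of $HR$-algebras
\[\Hb X\simeq\Hb A\simeq\Hb(N\Rt J_B)\simeq HR\wedge\Si J_B\simeq HR\wedge E.\]
Hence $X$ is $R$-extension.

The splitting follows by the usual argument, which we include. By definition, $\thh(X)$ and $\hh^R(X)$ are the realizations of the derived cyclic bar constructions of $\Hb X\simeq HR\wedge E$ over $\sph$ and over $HR$. Let $Q$ be a cofibrant replacement of $HR$ as an $\sph$-algebra. Reordering smash factors gives isomorphisms
\begin{align*}
(Q\wedge E)^{\wedge(q+1)}&\cong Q^{\wedge(q+1)}\wedge E^{\wedge(q+1)},\\
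(HR\wedge E)^{\wedge_{HR}(q+1)}&\cong HR\wedge E^{\wedge(q+1)},
\end{align*}
which commute with faces and degeneracies. By cofibrancy, these smash products compute the derived ones. Since realization commutes with smash products, we get $\thh(X)\simeq\thh(HR)\wedge\thh(E)$ and an equivalence of $HR$-modules $\hh^R(X)\simeq HR\wedge\thh(E)$. Consequently,
\begin{align*}
\thh(X)&\simeq\thh(HR)\wedge_{HR}\big(HR\wedge\thh(E)\big)\\
&\simeq\thh(HR)\wedge_{HR}\hh^R(X).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof also gives the explicit model $\Hb X\simeq\bigvee_{b\in B}HR\wedge S^{|b|}$, as in \cite[Proposition 5.8]{Bayindir}. Moreover, both conclusions of Theorem \ref{thm main} hold, with the same proof, for every $R$-DGA that is quasi-isomorphic to $N\Rt J$ for some pointed simplicial monoid $J$.

For example, let $A$ and $A'$ have bases $B$ and $B'$ as above. Since $\nabla$ is symmetric, the composite
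\[A\otimes A'\xrightarrow{g\otimes g'}N\Rt J_B\otimes N\Rt J_{B'}\xrightarrow{\nabla}N\Rt(J_B\wedge J_{B'})\]
is a map of DGAs. It is a quasi-isomorphism, because $g$ and $g'$ are quasi-isomorphisms of non-negatively graded complexes of free modules. This covers the exterior algebra over $\mathbb{Z}$ on two generators of positive odd degree, which does not satisfy the hypothesis of Theorem \ref{thm main} \cite[Remark 1.5]{Bayindir}.
\end{remark}

\end{document}
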